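\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Xo}{\mathring{\chi}}
\newcommand{\Oo}{\mathring{O}}
\newcommand{\So}{\mathring{X}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\syp}{\mathrm{sp}}
\newcommand{\ort}{\mathrm{or}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
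\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\pH}{{}^{p}\!H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{Mirror Symmetry for Electroid Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Electroid varieties are to planar electrical networks what positroid varieties are to plabic graphs. Their basic geometry was recently established by Shen, Smith, and Speyer. Open positroid varieties are their own mirrors, and their mixed Hodge numbers have a corresponding symmetry. Open electroid varieties lack this symmetry. For every open electroid variety, we construct an explicit smooth affine log Calabi--Yau variety inside a product of two flag varieties, and we prove that the two have mirror mixed Hodge numbers. The mirror of the top stratum carries a superpotential whose Jacobi ring is the quantum cohomology of the Lagrangian Grassmannian. We also realize each open electroid variety as a transverse intersection of the symplectic flag variety with one Schubert cell, and we compute its cohomology by Soergel modules. As a consequence, the analogous varieties for the planar Ising model, taken modulo signs, have the same mixed Hodge numbers as electroid varieties.
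\end{abstract}

\maketitle

\section{Introduction}

Knutson, Lam, and Speyer \cite{KLS} stratified the Grassmannian by \emph{open positroid varieties}. Much of the later theory of these varieties is organized by mirror symmetry. Marsh and Rietsch \cite{MR} showed that the top stratum, with a superpotential, is a mirror of the Grassmannian. Galashin and Lam \cite{GL} computed the cohomology of all the strata by Soergel bimodules. They found a symmetry of the mixed Hodge numbers which specializes to the symmetry of the $q,t$-Catalan numbers, and which can be explained either by Koszul duality or by the curious Lefschetz theorem of \cite{LS}. Very recently, Hu and Shende \cite{HS} used cluster structures to prove that each open positroid variety is homologically mirror to itself.

Planar electrical networks have a parallel geometry. Lam \cite{Lam} compactified the space of networks with $n$ boundary vertices and introduced \emph{open electroid varieties} $\Xo_\tau$, indexed by pairings $\tau$ of $2n$ points. Their union is the Lagrangian Grassmannian $\LG(n-1,2n-2)$ \cite{BGKT,CGS}. Shen, Smith, and Speyer \cite{SSS} proved that they are smooth and irreducible, contain dense tori, and form a stratification. The same pairings index the cells of the space of planar Ising models, and Galashin and Pylyavskyy \cite{GP} asked how the two spaces are related.

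At the level of cohomology, the parallel with positroids breaks. For $n=3$, the top open electroid variety is the threefold $\{uv=1+x+y,\ xy\neq0\}$. Its Betti numbers are $1,2,1,1$, whereas the symmetry of \cite{GL} would make them palindromic. The reversed sequence $1,1,2,1$ belongs to a different threefold, $\CC^3\setminus\{abc=1\}$.

We show that this is the first case of a general duality. To every pairing $\tau$ we attach a smooth affine log Calabi--Yau variety $\Xo_\tau^\vee\subset\Fl_n\times\Fl_{n-1}$, defined by rank conditions. We prove that $\Xo_\tau$ and $\Xo^\vee_\tau$ have mirror mixed Hodge numbers in every degree and weight. This is the identity that the mirror $P=W$ conjecture of Harder, Katzarkov, and Przyjalkowski \cite{HKP} predicts for an affine mirror pair. On the top mirror we write down a superpotential with $n$ terms, as many as there are electroid divisors, and we prove that its Jacobi ring is the quantum cohomology of $\LG(n-1,2n-2)$. Along the way we compute the cohomology of every $\Xo_\tau$ and compare it with that of the Ising strata. To our knowledge, this cohomology had not been computed, and no explicit mirrors had been proposed for these varieties in general. The word ``mirror'' refers here to the statements just listed. We do not prove an equivalence of categories.

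Our method is modeled on the Koszul duality between pure and tilting sheaves \cite{Soe,BGS,BBM,BY}. The two sides of our duality come from the subgroups $Sp_{2n-2}$ and $GL_n\times GL_{n-1}$ of $GL_{2n-1}$, which are paired by relative Langlands duality \cite{BZSV,CDMN}. Related dualities of characters and of categories are due to Vogan \cite{Vog}, Bezrukavnikov--Vilonen \cite{BV}, and Braverman--Finkelberg--Travkin \cite{BFT}. These ideas suggested the construction, but our proof uses only the classical theory of tilting sheaves on the flag variety. A different Landau--Ginzburg model for the Lagrangian Grassmannian is due to Rietsch \cite{Rie} and Pech--Rietsch \cite{PR}; see Remark~\ref{r:rietsch}. The precise results appear in Theorem~\ref{Main}, which closes Section~2.

\section{Background}

All varieties and coefficients are over $\CC$. Throughout, we fix $n\geq2$ and put
\[ m=n-1,\qquad N=2n-1. \]
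For a set of indices $A$, we write $\CC^A$ for the span of the basis vectors $e_i$ with $i\in A$.

\subsection{Electroid varieties and Ising varieties}

A \emph{pairing} $\tau$ divides $[2n]$ into $n$ pairs, called \emph{strands}. Let $c(\tau)$ be the number of pairs of strands which cross when drawn as chords of a circle. The pairing $\tau_{\tp}$ with strands $(i,i+n)$ has the most crossings. Equip $\CC^{2n}$ with the form
\[ \Omega(x,y)=\sum_{i=1}^{2n}(x_iy_{i+1}-x_{i+1}y_i), \]
with indices read modulo $2n$. Its kernel is spanned by $e_{\rm odd}=e_1+e_3+\dots+e_{2n-1}$ and $e_2+e_4+\dots+e_{2n}$. By \cite{BGKT,CGS}, the Zariski closure $\chi_n$ of the space of electrical networks is the variety of $\Omega$-isotropic subspaces $Y$ of dimension $n+1$.

View $Y$ as the space of linear relations among $2n$ vectors $v_i\in\CC^{n-1}$, indexed cyclically. Let $f_Y(i)$ be the least $j\geq i$ such that $v_i$ is in the span of $v_{i+1},\dots,v_j$. The \emph{open electroid variety} $\Xo_\tau$ consists of those $Y\in\chi_n$ with $f_Y(i)\equiv\tau(i)-1$ modulo $2n$ for all $i$. This agrees with \cite{Lam,SSS} up to sign changes of coordinates, which do not affect $f_Y$. For $Y\in\Xo_\tau$ and $1\le a\le b\le N$, we therefore have
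\begin{equation}\label{e:rank}
\dim(Y\cap\CC^{[a,b]})=\#\{\text{strands of $\tau$ contained in }[a,b+1]\}.
\end{equation}

\begin{thm}[\cite{Lam,SSS}]\label{t:SSS}
The open electroid varieties partition $\chi_n$. Each $\Xo_\tau$ is smooth and irreducible of dimension $c(\tau)$.
\end{thm}

Let $\OG(n,2n)$ be one of the two families of maximal isotropic subspaces for $\sum(-1)^ix_iy_i$, namely the one with totally positive points. The \emph{open Ising variety} $\Oo_\tau$ is the reduced locus of $X\in\OG(n,2n)$ such that
\begin{equation}\label{e:ising}
\dim(X\cap\CC^A)=\#\{\text{strands of $\tau$ contained in }A\}
\end{equation}
for every cyclic interval $A$. Its totally nonnegative points form the cell of planar Ising models indexed by $\tau$ in \cite{GP}. The group $\Gamma$ of sign changes of an even number of coordinates, modulo $\pm1$, acts on $\Oo_\tau$.

\subsection{Flag varieties and Soergel modules}\label{s:soergel}

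Let $G=GL_N$ and $V=\CC^N$, and let $B$ be the upper triangular subgroup. Write $\Fl=G/B$ for the variety of complete flags $F$ in $V$. The standard flag is $E_b=\CC^{[1,b]}$. For $w\in S_N$, the Schubert cell
\[ \So_w=\big\{F:\dim(F_j\cap E_b)=\#\{i\le j:w(i)\le b\}\text{ for all }j,b\big\} \]
is an affine space of dimension $\ell(w)$, with closure $X_w$. The ring $C=H^*(\Fl)$ is the quotient of $\CC[x_1,\dots,x_N]$ by the symmetric polynomials of positive degree, where $x_i=-c_1(F_i/F_{i-1})$. We give $x_i$ degree $1$. Then $C$ satisfies Poincar\'e duality with top degree $\dim\Fl=m^2+mn$.

For a $C$-module $M$, put $\Theta_iM=C\otimes_{C^{s_i}}M$. Multiplication gives a map $\Theta_i\to\mathrm{id}$. Fix a reduced word $w=s_{i_1}\cdots s_{i_\ell}$ for each $w$. The \emph{Rouquier complex} of $w$ is the total complex
\[ \bF_w=[\Theta_{i_\ell}\to\mathrm{id}]\cdots[\Theta_{i_1}\to\mathrm{id}]\,\CC, \]
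a complex of graded $C$-modules in cohomological degrees $0,\dots,\ell$. Finally, set
\[ z=\prod_{i\le j,\ i+j\le N}(x_i+x_j),\qquad Q(M)=M/\{y\in M:zy=0\}. \]
Thus $Q$ is an additive functor on $C$-modules, and it respects gradings.

\subsection{Mirror Hodge numbers}

A variety $X$ is \emph{Hodge--Tate} if only Hodge types $(p,p)$ occur in its cohomology. We put $h^{k,p}(X)=\dim\gr^W_{2p}H^k(X)$. We call $X$ \emph{log Calabi--Yau} if it is the complement of an anticanonical simple normal crossing divisor in a smooth projective variety.

\begin{defn}
Two smooth affine Hodge--Tate varieties $X$ and $X^\vee$ of dimension $d$ have \emph{mirror Hodge numbers} if, for all $k$ and $p$,
\[ h^{k,p}(X)=h^{d+k-2p,\;d-p}(X^\vee). \]
\end{defn}

The symmetry in \cite{GL} is the case where $X=X^\vee$ is an open positroid variety.

\subsection{The mirror varieties}\label{s:mirror}

List the strands of $\tau$ as $(1,b_0),(a_1,b_1),\dots,(a_m,b_m)$, with $a_i<b_i$ and $b_1<\dots<b_m$. Define a permutation in $S_N$ by the one-line notation
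\[ w_\tau=(b_1-1,\dots,b_m-1,\ b_0-1,\ a_m-1,\dots,a_1-1). \]
Let $J\in G$ be the involution $e_i\mapsto e_{N+1-i}$. Put $e_i^\pm=e_i\pm e_{N+1-i}$ for $i\le m$, and put $e_n^+=e_n$. These vectors are bases of the eigenspaces $V_+$ and $V_-$ of $J$, which have dimensions $n$ and $m$. Let
\[ Z^\vee=\{F\in\Fl: J\text{ preserves $F$ and acts on }F_j/F_{j-1}\text{ by }(-1)^{j-1}\}\simeq\Fl(V_+)\times\Fl(V_-). \]

\begin{defn}[\bf Mirror electroid variety]
We put $\Xo_\tau^\vee=Z^\vee\cap\So_{w_\tau^{-1}}$.
\end{defn}

For $\tau_{\tp}$, the permutation $w_\tau^{-1}$ is $v_{\tp}=(N,N-1,\dots,n,1,2,\dots,m)$. Let $F^{\tp}$ be the coordinate flag in its Schubert cell. Let $U'$ be the group of upper unitriangular matrices whose upper left $m\times m$ block is the identity. Every flag in the cell is $uF^{\tp}$ for a unique $u\in U'$.

\begin{defn}[\bf Superpotential]
For $uF^{\tp}\in\Xo^\vee_{\tau_{\tp}}$ and $q\in\CC^*$, we put
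\[ W=u_{n,n+1}+u_{n+1,n+2}+\dots+u_{N-1,N}+\tfrac q2\,u_{1,n}. \]
The \emph{Jacobi ring} of $W$ is the coordinate ring of its fiberwise critical scheme over $\CC^*$.
\end{defn}

\begin{eg}
Let $n=3$ and $\tau=\tau_{\tp}$, so that $w_\tau=45321$. A flag in $\Xo^\vee_\tau$ is determined by its first three steps, which are spanned successively by
\[ e_1^++a(be_2^++e_3^+),\qquad ce_1^-+e_2^-,\qquad be_2^++e_3^+. \]
The only remaining condition is $F_2\cap E_3=0$, which reads $abc\neq1$. So $\Xo_\tau^\vee$ is the threefold from the introduction, and
\[ W=ab+\frac{ac}{abc-1}+q\,bc. \]
\end{eg}

\subsection{Main results}

\begin{thm}\label{Main}
Open electroid varieties have explicit mirrors. More precisely, the following hold for every $n\geq 2$ and every pairing $\tau$ on $[2n]$.
\begin{enumerate}
\item The variety $\Xo_\tau$ is isomorphic to the transverse intersection of $\So_{w_\tau}$ with a copy of the flag variety of $Sp_{2n-2}$ in $\Fl$.
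\item Both $\Xo_\tau$ and $\Xo_\tau^\vee$ are smooth, irreducible, affine, Hodge--Tate, log Calabi--Yau varieties of dimension $c(\tau)$.
\item The space $\gr^W_{2p}H_c^{2p+k}(\Xo_\tau)$ is the degree $p$ part of $H^k(Q\bF_{w_\tau})$.
\item The quotient $\Oo_\tau/\Gamma$ of the open Ising variety has the same mixed Hodge numbers as $\Xo_\tau$.
\item The varieties $\Xo_\tau$ and $\Xo_\tau^\vee$ have mirror Hodge numbers.
\item The Jacobi ring of $W$ is isomorphic to $QH^*(\LG(n-1,2n-2))[q^{-1}]$ over $\CC[q^{\pm1}]$. The isomorphism sends $W$ to the first Chern class.
\end{enumerate}
\end{thm}

\section{Electroid Varieties as Transverse Intersections}

\subsection{Three closed orbits}

We treat three pairs $(K,Z)$ together. In each, $K\subset G$ is a connected reductive group and $Z\subset\Fl$ is a $K$-orbit isomorphic to the flag variety of $K$. Each $Z$ has dimension $m^2$ and codimension $mn$.

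\begin{itemize}
\item Restrict $\Omega$ to $V=\CC^{[1,N]}$. Its kernel is spanned by $e_{\rm odd}$, and $H=\CC^{[2,N]}$ is a symplectic complement. Let $K^{\syp}=Sp(H)$, fixing $e_{\rm odd}$. Let $Z^{\syp}$ consist of the flags with $F_m\subset H$ and $F_{N-j}=F_j^\perp$ for $j\le m$.
\item Give $V$ the form $\sum(-1)^ix_iy_i$. Let $K^{\ort}=SO(V)$, and let $Z^{\ort}$ consist of the flags with $F_{N-j}=F_j^\perp$ for $j\le m$.
\item Let $K^\vee=GL(V_+)\times GL(V_-)$, acting on $Z^\vee$.
\end{itemize}

Write $R_w=Z\cap\So_w$, with superscripts when we need to specify the case. Let $S$ be the torus of diagonal matrices with $t_i=t_{N+1-i}$. Let $I\subset C$ be the ideal generated by $x_i+x_{N+1-i}$ for $1\le i\le n$.

\begin{lem}\label{l:orbits}
In the three cases, $K\cap B$ is trivial, $\Gamma$, and $S$ respectively. In each case, $KB$ is open in $G$ and the restriction $C\to H^*(Z)$ is surjective. For $Z^{\syp}$ and $Z^{\ort}$, its kernel is $I=\Ann(z)$, and $[Z]$ is a nonzero multiple of $z$.
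\end{lem}

\begin{proof}
In the symplectic case, the formula $\Omega(e_i,y)=y_{i+1}-y_{i-1}$ gives
\begin{equation}\label{e:perp}
H\cap E_a^\perp=\CC^{[a+2,N]}.
\end{equation}
In the orthogonal case $E_a^\perp=\CC^{[a+1,N]}$, and in the last case $JE$ is the opposite coordinate flag. So an element of $K\cap B$ always preserves the opposite coordinate flag, and is diagonal. A diagonal matrix preserving $e_{\rm odd}$ and $\Omega$ is the identity. The other two stabilizers are clear. In each case $\dim K-\dim(K\cap B)=\dim\Fl$, so $KB$ is open.

Surjectivity follows from the Borel presentation of $H^*(Z)$. In the first two cases, this presentation is the quotient of $\CC[x_1,\dots,x_m]$ by the symmetric polynomials of positive degree in the $x_i^2$, which is $C/I$. By surjectivity and Poincar\'e duality, $y\in C$ restricts to zero if and only if $\int yy'[Z]=0$ for all $y'\in C$. Thus $I=\Ann([Z])$. Since $C$ is Gorenstein, $\Ann(I)=C\cdot[Z]$, so $[Z^{\syp}]$ and $[Z^{\ort}]$ are proportional. Finally, as in \cite{Wys}, the symmetric form is a section of the dual of the bundle $\sum_jF_j\cdot F_{N-j}\subset\mathrm{Sym}^2V$. This dual has rank $mn$ and top Chern class $z$, and the section vanishes exactly on $Z^{\ort}$.
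\end{proof}

Let $\widetilde X$ be the Bott--Samelson variety of our word for $w$. Its points are sequences of flags $E=F^0,F^1,\dots,F^\ell$, where $F^k$ and $F^{k-1}$ agree except possibly in dimension $i_k$. It maps to $\Fl$ by $F^\ell$. For $A\subset[\ell]$, let $\widetilde X_A$ be the locus where $F^k=F^{k-1}$ for all $k\in A$. The $\widetilde X_{\{k\}}$ form a simple normal crossing divisor with complement $\So_w$. Let $\widetilde R$ and $\widetilde R_A$ be the preimages of $Z$ in $\widetilde X$ and $\widetilde X_A$.

\begin{prop}\label{p:transverse}
The orbit $Z$ is transverse to $\So_w$ and to each map $\widetilde X_A\to\Fl$. Hence $R_w$, if nonempty, is smooth and affine of pure dimension $\ell(w)-mn$. It is the complement of the simple normal crossing divisor $\sum_k\widetilde R_{\{k\}}$ in the smooth projective variety $\widetilde R$. For $Z^{\syp}$ and $Z^\vee$, this divisor is anticanonical.
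\end{prop}

\begin{proof}
Consider a $B$-equivariant map from a smooth variety to $\Fl$. The set of $g\in G$ for which its translate by $g$ is transverse to $Z$ is stable under $K\times B$. It contains a dense open set by Kleiman's theorem, so it meets $KB$ and contains $1$. This proves everything except the last sentence.

Put $\rho=\sum_i(n-i)x_i$. The anticanonical class of $\Fl$ is $2\rho$, and that of $\widetilde X$ is $\rho+\sum_k[\widetilde X_{\{k\}}]$ by \cite[Proposition 2.2.2]{BK}. The restrictions of $\rho$ to $Z^{\syp}$ and $Z^\vee$ are
\[ \sum_{i\le m}2(n-i)x_i\qquad\text{and}\qquad\sum_{j\le n}(n+1-2j)x_{2j-1}+\sum_{j\le m}(m+1-2j)x_{2j}. \]
These are the anticanonical classes of the two orbits. So in both cases the normal bundle of $Z$ has determinant $2\rho-\rho=\rho$, and the claim follows by adjunction.
\end{proof}

\subsection{Identifying the strata}

\begin{prop}\label{p:model}
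We have $\Xo_\tau\simeq R^{\syp}_{w_\tau}$, and $\Oo_\tau\simeq R^{\ort}_{w_\tau}$ equivariantly for $\Gamma$. In particular, $\ell(w_\tau)=mn+c(\tau)$.
\end{prop}

\begin{proof}
Write $w=w_\tau$. We first show that each stratum is the variety of isotropic $m$-planes $\Lambda$, in $H$ or in $V$ respectively, such that
\begin{equation}\label{e:Lambda}
\dim(\Lambda\cap E_a^\perp\cap E_b)=\#\{i\le m:\ w(N+1-i)>a,\ w(i)\le b\}\qquad(0\le a,b\le N).
\end{equation}

The space $H$ is a complement to $\ker\Omega$ in $\CC^{2n}$, so $Y\mapsto\Lambda=Y\cap H$ identifies $\chi_n$ with the Lagrangian Grassmannian of $H$. By \eqref{e:perp}, condition \eqref{e:Lambda} is condition \eqref{e:rank} for the intervals in $[2,N]$. These dimensions determine the strands not containing $1$, and hence $\tau$. Since the strata partition $\chi_n$, condition \eqref{e:Lambda} characterizes $\Xo_\tau$.

In the Ising case, take $\Lambda=X\cap\CC^{[2,2n]}$ and lower all indices by one. This identifies $\OG(n,2n)$ with the variety of isotropic $m$-planes in $V$. Condition \eqref{e:Lambda} becomes \eqref{e:ising} for the intervals avoiding $1$. When $A$ is replaced by its complement, both sides of \eqref{e:ising} change by $n-|A|$; for the left side, this is because $X$ is maximal isotropic. So the remaining conditions follow.

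Now let $F\in Z$ and $j\le m$. Computing the rank of the pairing between $F_j$ and $E_a$ in two ways gives
\[ \dim(F_{N-j}\cap E_a)=a-j+\dim(F_j\cap E_a^\perp). \]
Therefore $F\in\So_w$ if and only if, for all $j\le m$ and all $a,b$,
\begin{align}
\dim(F_j\cap E_b)&=\#\{i\le j:w(i)\le b\},\label{e:first}\\
\dim(F_j\cap E_a^\perp)&=\#\{i\le j:w(N+1-i)>a\}.\label{e:second}
\end{align}
Since $w(1)<\dots<w(m)$, condition \eqref{e:first} says that the spaces $F_m\cap E_b$ jump at $b=w(1),\dots,w(m)$ and that $F_j=F_m\cap E_{w(j)}$. Given this, \eqref{e:second} is \eqref{e:Lambda} for $\Lambda=F_m$. Thus $F\mapsto F_m$ is a bijection from $R_w$ to the stratum. Its inverse is given by intersections of constant dimension over a reduced base, so it is also a morphism. The length formula follows from Theorem~\ref{t:SSS} and Proposition~\ref{p:transverse}.
\end{proof}

Propositions~\ref{p:transverse} and~\ref{p:model} prove Theorem~\ref{Main}.1.

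\section{Cohomology and its Consequences}

Let $\Gamma_Z$ be the component group of $K\cap B$. It is $\Gamma$ for $Z^{\ort}$ and is trivial in the other two cases.

\begin{lem}\label{l:invariant}
The restriction $H^*(\widetilde X_A)\to H^*(\widetilde R_A)$ has image $H^*(\widetilde R_A)^{\Gamma_Z}$. Its kernel is the kernel of multiplication by $[Z]$.
\end{lem}

\begin{proof}
Define $\widetilde Y_A$ in the same way as $\widetilde R_A$, but let $F^0$ be arbitrary. This is an iterated $\mathbb{P}^1$-bundle over $Z$. By Lemma~\ref{l:orbits}, its cohomology is generated by the Chern classes of the line bundles $F^k_j/F^k_{j-1}$. The map $F^0:\widetilde Y_A\to\Fl$ is $K$-equivariant. Over the open orbit $K/(K\cap B)$ it is a fiber bundle with fiber $\widetilde R_A$, and its monodromy is the action of $\Gamma_Z$. By the global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{Del}, the image of $H^*(\widetilde Y_A)$ in $H^*(\widetilde R_A)$ is the ring of $\Gamma_Z$-invariants. The same Chern classes generate $H^*(\widetilde X_A)$, which proves the first claim.

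The Poincar\'e pairing of $\widetilde R_A$ is nondegenerate on invariants. So $y\in H^*(\widetilde X_A)$ restricts to zero if and only if $\int_{\widetilde R_A}yy'=0$ for all $y'\in H^*(\widetilde X_A)$. By transversality, this integral is $\int_{\widetilde X_A}yy'[Z]$. It vanishes for all $y'$ exactly when $y[Z]=0$.
\end{proof}

\begin{prop}\label{p:cohomology}
Only Hodge types $(p,p)$ occur in $H_c^*(R_w)^{\Gamma_Z}$. For $Z=Z^{\syp}$ and $Z=Z^{\ort}$,
\[ \gr^W_{2p}H_c^{2p+k}(R_w)^{\Gamma_Z}\simeq H^k(Q\bF_w)_p. \]
The varieties $R_w^{\syp}$ and $R_w^\vee$ are irreducible when nonempty.
\end{prop}

\begin{proof}
By the weight spectral sequence, $\gr^W_jH_c^{j+k}(R_w)$ is the $k$-th cohomology of the complex with terms $\bigoplus_{|A|=k}H^j(\widetilde R_A)$ and signed restriction maps. The corresponding complex for the $\widetilde X_A$ is $\bF_w$, by the projective bundle formula. Take invariants and apply Lemmas~\ref{l:invariant} and~\ref{l:orbits}. If $\Gamma_Z$ is trivial, then $H^0(\widetilde X)$ surjects onto $H^0(\widetilde R)$, so the smooth variety $\widetilde R$ is connected.
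\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}.3 and \ref{Main}.4]
Combine Propositions~\ref{p:model} and~\ref{p:cohomology}. For part 4, use also Poincar\'e duality and the equality $H^*(\Oo_\tau/\Gamma)=H^*(\Oo_\tau)^\Gamma$.
\end{proof}

\section{Mirror Symmetry of Hodge Numbers}

We prove a statement about all permutations, of which Theorem~\ref{Main}.5 is a special case.

\begin{thm}\label{t:mirror}
Let $w\in S_N$. Then $R^{\syp}_w$ is nonempty if and only if $R^\vee_{w^{-1}}$ is nonempty, and in this case they have mirror Hodge numbers.
\end{thm}

The plan is to show that the complex $Q\bF_w$ also computes the cohomology of $R^\vee_{w^{-1}}$. This time its terms will come from tilting sheaves, and $C$ will act by monodromy instead of by Chern classes.

\subsection{A quick overview of tilting sheaves}

Let $\cP$ be the category of perverse sheaves on $\Fl$ which are constant along Schubert cells. Let $\Delta_w$, $\nabla_w$, and $\IC_w$ be the $!$-extension, the $*$-extension, and the intermediate extension of $\CC_{\So_w}[\ell(w)]$. An object is \emph{tilting} if it has both a filtration by $\Delta$'s and a filtration by $\nabla$'s. Verdier duality $\DD$ preserves tilting objects. Let $\Xi$ be the indecomposable tilting object with support $\Fl$.

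For a cocharacter $\gamma$ of the diagonal torus and $\cF\in\cP$, the sheaves $\gamma(t)^*\cF$ form a locally constant family over $t\in\CC^*$. Its monodromy is a unipotent automorphism $\mu_\gamma$ of $\cF$, and $\log\mu_\gamma$ is additive in $\gamma$.

The following results go back to Soergel \cite{Soe}. For the form stated here, see \cite[\S\S1.5, 2.1, 2.3]{BBM}, \cite[Proposition 3.5.2 and \S4.6]{BGS}, and \cite{BR}.

\begin{thm}\label{t:tilting}\leavevmode
\begin{enumerate}
\item The bounded homotopy category of tilting objects is equivalent to $D^b(\cP)$.
\item Each $\Delta_w$ occurs once in a $\Delta$-filtration of $\Xi$. Every tilting object is both a subobject and a quotient of a direct sum of copies of $\Xi$.
\item Sending $x_i$ to $\log\mu_\gamma$, for $\gamma$ the $i$-th coordinate cocharacter, gives an isomorphism $C\simeq\End(\Xi)$. The functor $\VV=\Hom(\Xi,-)$ to $C$-modules is exact, and it is fully faithful on tilting objects.
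\item There are exact functors $\theta_i$ on $\cP$ which preserve tilting objects, with maps $\theta_i\to\mathrm{id}$ giving exact sequences $0\to\Delta_{s_iv}\to\theta_i\Delta_v\to\Delta_v\to0$ for $s_iv>v$. There is an isomorphism $\VV\theta_i\simeq\Theta_i\VV$ taking $\theta_i\to\mathrm{id}$ to the multiplication map.
\end{enumerate}
\end{thm}

By part (4), the complex
\begin{equation}\label{e:cube}
\cT_w^\bullet=[\theta_{i_\ell}\to\mathrm{id}]\cdots[\theta_{i_1}\to\mathrm{id}]\,\Delta_e
\end{equation}
is a tilting resolution of $\Delta_{w^{-1}}$, and $\VV(\cT^\bullet_w)\simeq\bF_w$ as complexes of ungraded modules.

For $\cF\in\cP$, define $\Psi^k(\cF)=H^{k-mn}(Z^\vee,\cF|_{Z^\vee})$, and put $\Psi=\Psi^0$. Then
\begin{equation}\label{e:PsiDelta}
\Psi^k(\Delta_v)=H_c^{d+k}(R_v^\vee),\qquad d=\ell(v)-mn.
\end{equation}
The next two subsections show that $\Psi\simeq Q\VV$ on tilting objects.

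\subsection{A convolution argument}

\begin{prop}\label{p:exact}
If $\cT$ is tilting, then $\Psi^k(\cT)=0$ for $k\neq0$. If a map $\cT\to\cT'$ of tilting objects is injective or surjective in $\cP$, then so is $\Psi(\cT)\to\Psi(\cT')$.
\end{prop}

The kernel and cokernel need not be tilting, so the second claim does not follow from the first. Our proof is a sheaf version of a familiar argument with projective functors, and we need some notation for it.

Let $\pr_G$ and $\pr_{\Fl}$ be the projections from $G\times\Fl$, and put $\alpha(g,F)=g^{-1}F$. The map $(\pr_{\Fl},\alpha)$ to $\Fl\times\Fl$ is smooth of relative dimension $\dim B$. For constructible complexes $\cG$ and $\cF$ on $\Fl$, define a complex on $G$ by
\[ \cG\star\cF=\pr_{G*}\big(\pr_{\Fl}^*\cG\otimes\alpha^*\cF\big)[\dim B]. \]
All functors here are derived. Let $\cL=\CC_{Z^\vee}[m^2]$, a simple perverse sheaf.

Let $P_i\supset B$ be the minimal parabolic subgroups, and write $\pi_i$ for the map to $G/P_i$ from either $G$ or $\Fl$. Call a complex on $G$ or $\Fl$ \emph{degenerate} if each composition factor of its perverse cohomology is a shifted pullback along some $\pi_i$. Degenerate complexes form a triangulated subcategory. Since $\pi_i$ is smooth with connected fibers, every pullback along $\pi_i$ is degenerate \cite[\S4.2]{BBD}.

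The sheaf $\cL$ is not degenerate. Indeed, for $F\in Z^\vee$, the involution $J$ has distinct eigenvalues on $F_{i+1}/F_{i-1}$. So $Z^\vee$ meets each fiber of $\pi_i$ at most once.

\begin{lem}\label{l:convolution}
Let $\cT$ be tilting.
\begin{enumerate}
\item The functor $\cG\mapsto\cG\star\cT$ is exact for the perverse $t$-structures.
\item The perverse sheaf $\cL\star\cT$ has no nonzero degenerate subobject or quotient.
\item For every $\cF\in\cP$ and $k\neq0$, the sheaf $\pH^k(\cL\star\cF)$ is degenerate.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The variety $\alpha^{-1}(\So_w)\simeq G\times\So_w$ is affine over $G$. For $\cG$ perverse, $\cG\star\Delta_w$ and $\cG\star\nabla_w$ are the $!$-pushforward and the $*$-pushforward of a perverse sheaf on it. By Artin vanishing, they lie in perverse degrees $\geq0$ and $\le0$ respectively. A tilting object has filtrations of both kinds.

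(2) We have $\DD(\cL\star\cT)\simeq\cL\star\DD\cT$, so it suffices to treat subobjects. Let $\cS=\pi_i^*\cS'$ be a simple degenerate perverse sheaf on $G$. By the identity $\cG\boxtimes\cT\simeq\mathcal{H}om(\pr_2^*\DD\cT,\pr_1^!\cG)$ on $\Fl\times\Fl$, the functor in (1) has the left adjoint
\[ \Phi(\cS)=\pr_{\Fl!}\big(\pr_G^*\cS\otimes\alpha^*\DD\cT\big)[\dim B]. \]
By (1), $\Phi$ is right $t$-exact. Hence $\Hom(\cS,\cL\star\cT)=\Hom(\pH^0\Phi(\cS),\cL)$. Since $\cL$ is simple and not degenerate, it is enough to show that $\Phi(\cS)$ is degenerate.

By the projection formula, $\Phi(\cS)$ is, up to shift, the pushforward of $(\cS'\boxtimes\CC)\otimes\cK$ from $G/P_i\times\Fl$ to $\Fl$, where $\cK=(\pi_i\times1)_!\alpha^*\DD\cT$. The map $\alpha$ is invariant under the diagonal action of $G$, so $\cK$ is $G$-equivariant. There are finitely many $G$-orbits on $G/P_i\times\Fl$, all with connected stabilizers. Thus $\cK$ is an iterated extension of shifts of intersection complexes of orbit closures.

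The fiber of an orbit closure over the base point of $G/P_i$ is a $P_i$-stable Schubert variety $X_v$. So $v\neq e$, and $vs_j<v$ for some $j$. The intersection complex is therefore pulled back from $G/P_i\times G/P_j$. By base change, its contribution to $\Phi(\cS)$ is a pullback along $\pi_j$, and so it is degenerate.

(3) By the long exact sequence, we may assume $\cF=\IC_w$. If $w=e$, then $\cF$ is tilting and (1) applies. Otherwise $X_w$ is stable under some $P_i$. Then $\alpha^*\IC_w$ is a pullback along $\pi_i\times1$, and $\cL\star\IC_w$ is a pullback along $\pi_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exact}]
By proper base change, $\Psi^k(\cF)$ is the cohomology in degree $k-\dim G$ of the stalk of $\cL\star\cF$ at $1\in G$. The complex $\cL\star\Delta_w$ is equivariant for $K^\vee\times B$, so its cohomology sheaves are locally constant on the open set $K^\vee B$. The same then holds for $\cL\star\cT$. Since $\cL\star\cT$ is perverse, it is a shifted local system on $K^\vee B$, with fiber $\Psi(\cT)$ at $1$. This gives the vanishing.

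Suppose $\cT\to\cT'$ is injective with cokernel $\cF$. The kernel of $\cL\star\cT\to\cL\star\cT'$ is $\pH^{-1}(\cL\star\cF)$. It is degenerate by Lemma~\ref{l:convolution}(3), and hence zero by Lemma~\ref{l:convolution}(2). Now restrict to $K^\vee B$ and take the fiber at $1$. For a surjection with kernel $\cF$, the cokernel is $\pH^1(\cL\star\cF)$, and the argument is the same.
\end{proof}

\subsection{The value on $\Xi$}

We begin with a count of torus fixed points. We write $\mathrm{eu}$ for the Euler characteristic.

\begin{lem}\label{l:fixed}
We have $\mathrm{eu}(R^\vee_{w^{-1}})=1$ if $w(i)-w(N+1-i)$ is positive and odd for every $i\le m$, and $\mathrm{eu}(R^\vee_{w^{-1}})=0$ otherwise. Moreover, $\dim\Psi(\Xi)=2^mm!$.
\end{lem}

\begin{proof}
The torus $S=K^\vee\cap B$ acts on each $R_v^\vee$, and it has distinct weights on each of $V_+$ and $V_-$. So its fixed points in $Z^\vee$ are indexed by $(\sigma,\pi)\in S_n\times S_m$: the flag acquires $e_i^+$ at step $2\sigma(i)-1$ and $e_i^-$ at step $2\pi(i)$. This flag lies in $\So_{w^{-1}}$, where $w(i)$ and $w(N+1-i)$ are the larger and the smaller of these two steps, and $w(n)=2\sigma(n)-1$. The Euler characteristic counts fixed points, which proves the first claim.

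By Proposition~\ref{p:exact}, Theorem~\ref{t:tilting}(2), and \eqref{e:PsiDelta}, and since $mn$ is even,
\[ \dim\Psi(\Xi)=\sum_w\sgn(w)\,\mathrm{eu}(R_{w^{-1}}^\vee). \]
Put $\epsilon_{jk}=1$ for $k>j$ and $\epsilon_{jk}=-1$ for $k\le j$. Up to a sign depending only on $n$, the fixed point $(\sigma,\pi)$ contributes $\sgn(\sigma)\sgn(\pi)\prod_{i\le m}\epsilon_{\pi(i)\sigma(i)}$. For each $\pi$, the sum over $\sigma$ is the determinant of the $m\times n$ matrix $(\epsilon_{jk})$ with a row of ones appended. Subtracting the last row from the others gives a triangular matrix with determinant $(-2)^m$. So the total is $\pm2^mm!$, and it is nonnegative.
\end{proof}

\begin{prop}\label{p:Xi}
As a $C$-module, $\Psi(\Xi)\simeq C/I$.
\end{prop}

\begin{proof}
If $\gamma$ is a cocharacter of $S$, then $\gamma(t)$ preserves $Z^\vee$. This trivializes the local system $t\mapsto H^*(Z^\vee,\gamma(t)^*\Xi)$, whose monodromy is induced by $\mu_\gamma$. So $I$ annihilates $\Psi(\Xi)$. The ring $C/I=H^*(Z^{\syp})$ has dimension $2^mm!$, and its socle is its one-dimensional top piece, in degree $m^2$. By Lemma~\ref{l:fixed}, it suffices to find a vector in $\Psi(\Xi)$ which the socle does not kill, since such a vector generates a free $C/I$-module.

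Let $w=w_\tau$ for $\tau=(1,2),(3,4),\dots,(2n-1,2n)$. Then $\ell(w)=mn$, and $R^\vee_{w^{-1}}$ is finite and nonempty by Lemma~\ref{l:fixed}. Hence $\Psi(\Delta_{w^{-1}})\neq0$. The resolution \eqref{e:cube} computes $\Psi^*$, so $\Psi(\cT)\neq0$ for its first term $\cT=\cT_w^0$. By Theorem~\ref{t:tilting}(2) and Proposition~\ref{p:exact}, there are maps $f:\Xi\to\cT$ and $g:\cT\to\Xi$ with $\Psi(gf)\neq0$.

The module $\VV(\cT)\simeq\bF_w^0$ lives in degrees $0,\dots,mn$, so it is killed by $C_{>mn}$. Therefore $gf\in C$ is killed by $C_{>mn}$. By Poincar\'e duality, $gf\in C_{\geq m^2}$. So the image of $gf$ in $C/I$ lies in the socle, and it acts nontrivially.
\end{proof}

\begin{cor}\label{c:PsiQ}
Let $y_0$ generate $\Psi(\Xi)$. For $\cT$ tilting, the map $f\mapsto\Psi(f)y_0$ induces a natural isomorphism $Q\VV(\cT)\simeq\Psi(\cT)$.
\end{cor}

\begin{proof}
Choose a surjection $\Xi^{\oplus r}\to\cT$ and an injection $(g_1,\dots,g_s):\cT\to\Xi^{\oplus s}$, and apply Proposition~\ref{p:exact} to both. The first shows that $\VV(\cT)\to\Psi(\cT)$ is onto. The second shows that $\Psi(f)y_0=0$ if and only if every $g_jf$ lies in $I=\Ann(z)$. This means that $g_jfz=0$ for all $j$, that is, $fz=0$.
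\end{proof}

\subsection{Weights}

We now use Saito's mixed Hodge modules \cite{Sai}, giving $\Delta_v$ its standard structure. If $\cM$ and $\cM'$ are mixed Hodge modules, then the $\Ext$ groups of the underlying perverse sheaves carry mixed Hodge structures, as do the groups $\Psi^k(\cM)$. The evaluation map $\Hom(\cM,\cM')\otimes\cM\to\cM'$ is a map of mixed Hodge modules.

\begin{lem}\label{l:lift}
Each $\Delta_v$ has a finite resolution $\Delta_v\to\cT^\bullet$ by mixed Hodge modules whose underlying sheaves are tilting. The sheaf $\Xi$ underlies a mixed Hodge module, for which each $x_i\in\End(\Xi)$ has type $(-1,-1)$.
\end{lem}

\begin{proof}
We recall Ringel's construction \cite{Rin}. Let $\cM\neq0$ have a $\Delta$-filtration. Run through $u\in S_N$ in order of decreasing length, and at each step replace the current object by its universal extension
\[ 0\to\cM\to\cM'\to\Ext^1(\Delta_u,\cM)\otimes\Delta_u\to0. \]
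We have $\Ext^1(\Delta_u,\Delta_{u'})=0$ unless $u<u'$. So the result is a tilting object containing the original $\cM$, and the quotient has a $\Delta$-filtration and a support of smaller dimension. Applying this to $\Delta_v$ and then to the successive quotients gives a finite resolution. When $v$ is the longest permutation, the first term is the indecomposable object $\Xi$.

If $\cM$ is a mixed Hodge module, then the class of the universal extension is the identity of $\Ext^1(\Delta_u,\cM)$, which is a Hodge class. Since $\Ext^2$ vanishes for mixed Hodge structures, a Hodge class lifts to an extension of mixed Hodge modules. So the whole construction lifts.

Finally, the spaces $\Hom(\Xi,\gamma(t)^*\Xi)$ are the fibers of a smooth mixed Hodge module on $\CC^*$, obtained by pushing forward a $\mathcal{H}om$ complex from $\CC^*\times\Fl$. Thus they form a unipotent admissible variation of mixed Hodge structure. The logarithm of its monodromy is an endomorphism of type $(-1,-1)$ of the fiber at $1$ \cite{HZ}. It sends the identity of $\Xi$ to $\pm\log\mu_\gamma$.
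\end{proof}

\subsection{Proof of Mirror Symmetry}

\begin{proof}[Proof of Theorem \ref{t:mirror}]
Put $d=\ell(w)-mn$. Deligne's splitting of a mixed Hodge structure is functorial and compatible with tensor products. Use it to grade every mixed Hodge structure, placing weight $j$ in degree $-j/2$. By Lemma~\ref{l:lift}, this gives $\End(\Xi)=C$ its usual grading. The cyclic module $\Psi(\Xi)$ is graded, so we may choose $y_0$ homogeneous.

Let $\cT^\bullet$ be the resolution of $\Delta_{w^{-1}}$ from Lemma~\ref{l:lift}. By Proposition~\ref{p:exact} and \eqref{e:PsiDelta}, we have an isomorphism of mixed Hodge structures
\[ H_c^{d+k}(R_{w^{-1}}^\vee)\simeq H^k(\Psi(\cT^\bullet)). \]
By Corollary~\ref{c:PsiQ}, $\Psi(\cT^\bullet)\simeq Q\VV(\cT^\bullet)$, up to one overall shift of the grading.

Forget the gradings for a moment. By Theorem~\ref{t:tilting}(1), $\cT^\bullet$ is homotopy equivalent to \eqref{e:cube}, so $\VV(\cT^\bullet)$ is homotopy equivalent to $\bF_w$. By Theorem~\ref{t:tilting}(1) and (3), the space of homotopy classes of maps between these two complexes, in either direction, is isomorphic to $\End(\Delta_{w^{-1}})=\CC$. These one-dimensional spaces are graded, so the equivalence and its inverse can be chosen homogeneous. Thus $\VV(\cT^\bullet)$ and $\bF_w$ are homotopy equivalent as complexes of graded modules, again up to one overall shift.

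Together with Proposition~\ref{p:cohomology}, this gives a constant $\kappa$ such that
\begin{equation}\label{e:final}
\gr^W_{\kappa-2p}H_c^{d+k}(R^\vee_{w^{-1}})\simeq H^k(Q\bF_w)_p\simeq\gr^W_{2p}H_c^{2p+k}(R_w^{\syp})
\end{equation}
for all $k$ and $p$, and these pieces exhaust the cohomology on both sides. In particular, one variety is nonempty if and only if the other is.

Suppose that they are nonempty. Then $H_c^{2d}(R^\vee_{w^{-1}})$ is nonzero of weight $2d$, and it corresponds to $k=d$. By Lemma~\ref{l:invariant}, the term $Q\bF_w^d$ is the cohomology of the finite sets $\widetilde R^{\syp}_A$ with $|A|=d$, so it lies in degree $p=0$. Hence $\kappa=2d$. By Poincar\'e duality, \eqref{e:final} becomes
\[ h^{d-k,\,p}(R^\vee_{w^{-1}})=h^{2d-2p-k,\,d-p}(R_w^{\syp}). \]
Putting $p'=d-p$ and $k'=2p'-k$ gives $h^{k',p'}(R_w^{\syp})=h^{d+k'-2p',\,d-p'}(R^\vee_{w^{-1}})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}.2 and \ref{Main}.5]
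Apply Theorem~\ref{t:mirror} to $w_\tau$, using Proposition~\ref{p:model}. This proves part 5 and shows that $\Xo_\tau^\vee$ is nonempty. The rest of part 2 is contained in Propositions~\ref{p:transverse} and~\ref{p:cohomology}.
\end{proof}

Combining Theorem~\ref{Main}.5 with Lemma~\ref{l:fixed} gives the following.

\begin{cor}
The Euler characteristic of $\Xo_\tau$ is $(-1)^{c(\tau)}$ if every strand of $\tau$ joins an odd point to an even point, and it is $0$ otherwise.
\end{cor}

\section{The Superpotential and Quantum Cohomology}

We use the following presentation of quantum cohomology. Here $\sigma_0=1$ and $\sigma_j=0$ for $j<0$.

\begin{thm}[{\cite[Theorem 1]{KT}}]\label{t:KT}
The ring $QH^*(\LG(m,2m))$ is the quotient of $\CC[\sigma_1,\dots,\sigma_m,q]$ by the relations
\[ \sigma_i^2+2\sum_{k=1}^{m-i}(-1)^k\sigma_{i+k}\sigma_{i-k}=(-1)^{m-i}\sigma_{2i-m-1}\,q\qquad(1\le i\le m). \]
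\end{thm}

The first Chern class is $n\sigma_1$. Put $r=q/2$ and
\[ P(t)=t^m+\sigma_1t^{m-1}+\dots+\sigma_m,\qquad L(t)=tP(t)+r. \]
Comparing coefficients, the relations of Theorem~\ref{t:KT} say exactly that
\begin{equation}\label{e:LL}
L(t)L(-t)=(-1)^nt^{2n}+r^2.
\end{equation}

As in Rietsch's work \cite{Rie}, we will turn a critical point into an element of the Lie algebra. Let $\xi(\sigma)$ be the endomorphism of $V$ determined by $J\xi J=-\xi$ and
\begin{equation}\label{e:xi}
\xi e_1=\sum_{i\le m}\sigma_ie_i+re_n,\qquad \xi e_i=-e_{i-1}\ \ (2\le i\le m),\qquad \xi e_n=e_{n+1}-e_m.
\end{equation}

\begin{lem}\label{l:charpoly}
The characteristic polynomial of $\xi(\sigma)$ is $t^N$ if and only if \eqref{e:LL} holds.
\end{lem}

\begin{proof}
The diagonal blocks on $\CC^{[n+1,N]}$ and $\CC^{[1,m]}$ have characteristic polynomials $P(t)$ and $P^*(t)=(-1)^mP(-t)$, and they are joined only through the $n$-th row and column. Taking the Schur complement gives
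\[ \det(t-\xi)=PP^*\Big(t+\frac rP-\frac{(-1)^mr}{P^*}\Big). \]
Hence $(-1)^nt\det(t-\xi)=L(t)L(-t)-r^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}.6]
We work with points over an arbitrary $\CC[q^{\pm1}]$-algebra, so that the result is an isomorphism of schemes.

\textbf{Lagrange multipliers.} Let $F=uF^{\tp}\in Z^\vee$. The trace form identifies $T_F^*\Fl$ with the space of $\xi$ such that $\xi F_j\subset F_{j-1}$ for all $j$. The conormal space to $Z^\vee$ is the part with $J\xi J=-\xi$. By Proposition~\ref{p:transverse}, $F$ is critical if and only if the differential of $W$ on the Schubert cell is the restriction of a conormal vector $\xi$, and then $\xi$ is unique. The function $W$ is an additive character of $U'$. So the condition on the restriction reads
\begin{equation}\label{e:entries}
\xi_{n,1}=r,\qquad\xi_{i+1,i}=1\ \ (n\le i<N),\qquad\xi_{ji}=0\text{ for all other $i<j$ with $j\geq n$}.
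\end{equation}

\textbf{A critical point gives a solution of \eqref{e:LL}.} We have $F_{n+i}=F_n\oplus E_i$ for $i\le m$. For $2\le i\le m$, condition \eqref{e:entries} gives $\xi e_i\in E_m$, and so $\xi e_i\in E_m\cap F_{n+i-1}=E_{i-1}$. The entries above the diagonal in rows $1,\dots,n$ are determined by \eqref{e:entries} and $J\xi J=-\xi$. It follows that $\xi=\xi(\sigma)$, where $\sigma_i=\xi_{i,1}$. Since $\xi$ lowers a complete flag, its characteristic polynomial is $t^N$. Now apply Lemma~\ref{l:charpoly}.

\textbf{A solution of \eqref{e:LL} gives a unique critical point.} Let $\xi=\xi(\sigma)$ have characteristic polynomial $t^N$. In terms of the dual basis, the rows of $\xi$ are
\[ e_j^*\xi=e_{j-1}^*-\sigma_{N+1-j}e_N^*\ \ (j>n),\qquad e_n^*\xi=r(e_1^*-e_N^*),\qquad e_i^*\xi=\sigma_ie_1^*-e_{i+1}^*\ \ (i\le m). \]
Since $r$ is invertible, the covectors $e_N^*\xi^k$ with $0\le k<j$ have the same span as the coordinates $v_{\tp}(1),\dots,v_{\tp}(j)$. Thus $\xi$ is conjugate to a single nilpotent Jordan block, and the only flag that it lowers is $F_j=\ker\xi^j$. Moreover, $F_j$ projects isomorphically onto these $j$ coordinates. For $i\le m$, we have $e_i=\pm\xi^{m-i}e_m$, so $e_i\in F_{n+i}$. These two facts say that $F=uF^{\tp}$ for some $u\in U'$.

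Since $J$ anticommutes with $\xi$, it preserves $F$ and acts on the quotients $F_j/F_{j-1}$ with alternating signs. The first sign is $\tr J=1$. So $F\in Z^\vee$, and $F$ is critical because $\xi$ satisfies \eqref{e:entries}. The two constructions are mutually inverse, which identifies the Jacobi ring.

\textbf{The critical value.} Let $h=\mathrm{diag}(0,\dots,0,1,2,\dots,n)$, with $m$ zeros. Then $uhu^{-1}-h$ lies in the Lie algebra of $U'$, and it agrees with $u$ in the $n$ entries appearing in $W$. The matrix $uhu^{-1}$ preserves $F$. So by \eqref{e:entries} and \eqref{e:xi},
\[ 0=\tr(\xi\,uhu^{-1})=\tr(\xi h)+W=-n\sigma_1+W.\qedhere \]
\end{proof}

\begin{rem}\label{r:rietsch}
Rietsch's mirror of $\LG(m,2m)$ is an open Richardson variety of positive dimension, so its Euler characteristic is $0$. By Lemma~\ref{l:fixed}, $\Xo^\vee_{\tau_{\tp}}$ has Euler characteristic $1$ for odd $n$. The two models are therefore not isomorphic for any odd $n\geq3$.
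\end{rem}

\section{Open Problems}

\subsection{Homological mirror symmetry}

Theorem~\ref{Main}.5 suggests an electrical version of the theorem of Hu and Shende \cite{HS}.

\begin{conj}
The wrapped Fukaya category of $\Xo_\tau$ is equivalent to the derived category of coherent sheaves on $\Xo^\vee_\tau$, with the electroid cell corresponding to the structure sheaf.
\end{conj}

Since $\Xo_\tau$ is affine, is log Calabi--Yau, and contains a torus \cite{SSS}, it has a mirror algebra in the sense of Keel and Yu \cite{KY}. We expect $\Xo_\tau^\vee$ to be a fiber of the resulting family. This would give its coordinate ring a basis indexed by tropical electrical networks.

\subsection{The quantum connection}

Theorem~\ref{Main}.6 is the classical limit of the following statement, which we have not proved.

\begin{conj}
The Gauss--Manin system of $(\Xo^\vee_{\tau_{\tp}},W)$ is isomorphic to the quantum connection of $\LG(n-1,2n-2)$.
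\end{conj}

\begin{thebibliography}{99}

\bibitem{BBD} A. Beilinson, J. Bernstein, and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{BBM} A. Beilinson, R. Bezrukavnikov, and I. Mirkovi\'c, \emph{Tilting exercises}, Mosc. Math. J. \textbf{4} (2004), 547--557.

\bibitem{BGS} A. Beilinson, V. Ginzburg, and W. Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996), 473--527.

\bibitem{BZSV} D. Ben-Zvi, Y. Sakellaridis, and A. Venkatesh, \emph{Relative Langlands duality}, arXiv:2409.04677.

\bibitem{BR} R. Bezrukavnikov and S. Riche, \emph{A topological approach to Soergel theory}, arXiv:1807.07614.

\bibitem{BV} R. Bezrukavnikov and K. Vilonen, \emph{Koszul duality for quasi-split real groups}, Invent. Math. \textbf{226} (2021).

\bibitem{BY} R. Bezrukavnikov and Z. Yun, \emph{On Koszul duality for Kac--Moody groups}, Represent. Theory \textbf{17} (2013), 1--98.

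\bibitem{BFT} A. Braverman, M. Finkelberg, and R. Travkin, \emph{Relative Langlands duality and Koszul duality}, arXiv:2604.14085.

\bibitem{BK} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem{BGKT} B. Bychkov, V. Gorbounov, A. Kazakov, and D. Talalaev, \emph{Electrical networks, Lagrangian Grassmannians and symplectic groups}, arXiv:2109.13952.

\bibitem{CDMN} T.-H. Chen, S. Devalapurkar, M. Macerato, and D. Nadler, \emph{Relative Langlands duality for linear periods}, arXiv:2610.31771.

\bibitem{CGS} S. Chepuri, T. George, and D. Speyer, \emph{Electrical networks and Lagrangian Grassmannians}, arXiv:2106.15418.

\bibitem{Del} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{GL} P. Galashin and T. Lam, \emph{Positroids, knots, and $q,t$-Catalan numbers}, Duke Math. J. \textbf{173} (2024).

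\bibitem{GP} P. Galashin and P. Pylyavskyy, \emph{Ising model and the positive orthogonal Grassmannian}, Duke Math. J. \textbf{169} (2020).

\bibitem{HZ} R. Hain and S. Zucker, \emph{Unipotent variations of mixed Hodge structure}, Invent. Math. \textbf{88} (1987), 83--124.

\bibitem{HKP} A. Harder, L. Katzarkov, and V. Przyjalkowski, \emph{$P=W$ phenomena}, arXiv:1905.08706.

\bibitem{HS} M. Hu and V. Shende, \emph{Sinks and mirrors}, arXiv:2611.11660.

\bibitem{KY} S. Keel and T. Y. Yu, \emph{The Frobenius structure theorem for affine log Calabi--Yau varieties containing a torus}, Ann. of Math. \textbf{198} (2023).

\bibitem{KLS} A. Knutson, T. Lam, and D. Speyer, \emph{Positroid varieties: juggling and geometry}, Compos. Math. \textbf{149} (2013), 1710--1752.

\bibitem{KT} A. Kresch and H. Tamvakis, \emph{Quantum cohomology of the Lagrangian Grassmannian}, J. Algebraic Geom. \textbf{12} (2003), 777--810.

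\bibitem{Lam} T. Lam, \emph{Electroid varieties and a compactification of the space of electrical networks}, Adv. Math. \textbf{338} (2018), 549--600.

\bibitem{LS} T. Lam and D. Speyer, \emph{Cohomology of cluster varieties, I: Locally acyclic case}, Algebra Number Theory \textbf{16} (2022).

\bibitem{MR} B. Marsh and K. Rietsch, \emph{The B-model connection and mirror symmetry for Grassmannians}, Adv. Math. \textbf{366} (2020).

\bibitem{PR} C. Pech and K. Rietsch, \emph{A Landau--Ginzburg model for Lagrangian Grassmannians, Langlands duality and relations in quantum cohomology}, arXiv:1304.4958.

\bibitem{Rie} K. Rietsch, \emph{A mirror symmetric construction of $qH_T^*(G/P)_{(q)}$}, Adv. Math. \textbf{217} (2008), 2401--2442.

\bibitem{Rin} C. M. Ringel, \emph{The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences}, Math. Z. \textbf{208} (1991), 209--223.

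\bibitem{Sai} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem{SSS} D. Shen, M. Smith, and D. Speyer, \emph{Algebraic geometry of electroid varieties}, arXiv preprint, July 2026.

\bibitem{Soe} W. Soergel, \emph{Kategorie $\mathcal{O}$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. \textbf{3} (1990), 421--445.

\bibitem{Vog} D. Vogan, \emph{Irreducible characters of semisimple Lie groups IV: Character-multiplicity duality}, Duke Math. J. \textbf{49} (1982), 943--1073.

\bibitem{Wys} B. Wyser, \emph{Symmetric subgroup orbit closures on flag varieties: their equivariant geometry, combinatorics, and connections with degeneracy loci}, arXiv:1201.4397.

\end{thebibliography}

\end{document}
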